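\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lo}{\mathcal L}
\newcommand{\Res}{\mathcal R}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}

\title{On the exact concentration of Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We determine how concentrated Sinai's walk is, in law and almost surely. For $1\ll r\ll(\log n)^2$, the fraction of the first $n$ steps spent farther than $r$ from the point of localization is exponentially small in $\sqrt r$, and we find the limit law of the exponent. We then give an integral test for the upper classes of the radius $Y_n$ of the smallest interval that carries more than half of the time. This answers a question of Andreoletti. In particular $\limsup Y_n/((\log n)^2\log\log\log n)=2/(\pi^2\sigma^2)$ almost surely. A second test covers larger proportions of the time, fixed or tending to one. No ellipticity is assumed.

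\section{Introduction}

Solomon \cite{So} characterized the recurrent one-dimensional random walks in random environment. Sinai \cite{Si} found that such a walk is, at time $n$, close to a point $m_n$ of order $(\log n)^2$ which depends only on the environment. Golosov \cite{Go} showed that the distance to this point is tight, and Kesten \cite{Ke} computed the limit law of $m_n/(\log n)^2$. Hu and Shi \cite{HS} obtained the L\'evy classes of the position. Cheliotis and Vir\'ag \cite{CV} proved a functional law of the iterated logarithm on the logarithmic time scale.

Andreoletti \cite{A1} proved that the whole trajectory is concentrated. With high probability, almost all of the first $n$ steps are spent in a slowly growing neighborhood of $m_n$. He introduced the radius $Y_n$ of the smallest interval carrying more than half of the time, and asked for its almost sure behavior. Gantert, Peres and Shi \cite{GPS} later identified, on the half-line, the limit law of the occupation measure at bounded distance from $m_n$. Dembo, Gantert, Peres and Shi \cite{DGPS} showed, also on the half-line, that two valleys almost surely carry nearly all of the time. See Diel \cite{Di} for the corresponding diffusion.

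The lower limit of $Y_n$ was shown to be finite in \cite{A2} and computed in \cite{A4}. The question of the upper limit was raised again in \cite[Section 4]{A2}, where $\log\log\log n$ is discussed as a possible order. The best earlier lower bound we know, $\limsup Y_n/\log\log\log n>0$, comes from the work of Shi and Zindy \cite{SZ}.

In this paper we first give the sharp form of the main theorem of \cite{A1}, under a second moment only. The fraction of time spent farther than $r$ from $m_n$ is bounded there by a power of $1/r$. We show that its logarithm is of order $-\sqrt r$ and has an explicit limit law. We then decide, by integral tests, which neighborhoods work almost surely. The upper limit of $Y_n$ is of order $(\log n)^2\log\log\log n$, like that of the walk itself. The proportion $1/2$ is critical: it has its own constant and its own test.

Section 2 describes the model and recalls the theorem of \cite{A1}. Section 3 contains our results. They are proved in Section 4, using estimates on the environment that are established in Section 5.

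\section{Description of the model and earlier results}

\subsection{The walk and its local time}

Let $\alpha=(\alpha_x,x\in\Z)$ be i.i.d.\ in $(0,1)$, with law $Q$. Given $\alpha$, the Markov chain $(X_n)$ starts at $0$ and jumps from $x$ to $x+1$ with probability $\alpha_x$, and to $x-1$ otherwise. Its law is $\p^\alpha$, and the annealed law is $\p$. Put $\epsilon_x=\log((1-\alpha_x)/\alpha_x)$. We always assume
\begin{equation}\label{H}
\E_Q[\epsilon_0]=0,\qquad \sigma^2=\E_Q[\epsilon_0^2]\in(0,\infty),
\end{equation}
so that the walk is recurrent. For the almost sure results we also assume
\begin{equation}\label{Hp}
\E_Q|\epsilon_0|^p<\infty\quad\text{for some }p\in(2,3].
\end{equation}

Let $\lo(x,n)=\#\{1\le i\le n:X_i=x\}$ and $\lo(I,n)=\sum_{x\in I\cap\Z}\lo(x,n)$. For $0<\delta<1$ define
\[
Y_n(\delta)=\min\Big\{k\ge1:\ \max_{x\in\Z}\lo([x-k,x+k],n)>(1-\delta)n\Big\},\qquad Y_n=Y_n(1/2).
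\]
We write $\log_j$ for the $j$-th iterated logarithm. The positive constants $c,C$ may change from line to line.

\subsection{The potential and the point of localization}

The potential is given by $S_0=0$ and $S_x-S_{x-1}=\epsilon_x$. With $t=\log n$, let
\[
\tau^+=\min\Big\{x>0:S_x-\min_{[0,x]}S\ge t\Big\}.
\]
Let $m^+$ be the first minimizer of $S$ on $[0,\tau^+]$, and let $H^+=\max(\max_{[0,m^+]}S,\ S_{m^+}+t)$. Define $\tau^-<m^-\le0$ and $H^-$ in the same way, reading $S$ from $0$ to the left. Set
\[
(m_n,I_n)=(m^+,[0,\tau^+])\ \text{ if }H^+\le H^-,\qquad (m_n,I_n)=(m^-,[\tau^-,0])\ \text{ otherwise.}
\]
This describes the bottom of Sinai's valley in the manner of \cite{Ke}. The valley of \cite{A1} has depth $\log n+O(\log_2n)$. By the construction in Section \ref{s52}, it has the same bottom outside an event of probability $O(\log_2n/\log n)$.

For an integer $r\ge0$, the times spent beyond distance $r$ from $m_n$ are
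\[
O_n^\pm(r)=\lo(\{x:\pm(x-m_n)>r\},n),\qquad O_n(r)=O_n^-(r)+O_n^+(r).
\]

\subsection{The concentration theorem}

\begin{The}[{\cite[Theorem 3.1]{A1}}]\label{old}
Assume \eqref{H} and that $\epsilon_0$ is bounded. Let $j\ge2$, $0<\rho<2$ and $f=\lfloor(\log_2n\log_jn)^2\rfloor$. Outside a set of environments of probability $O((\log_{j+1}n/\log_jn)^{1/2})$,
\[
\p^\alpha\big[O_n(f)>nf^{-\rho/2}\big]\le Cf^{\rho/2-1}.
\]
\end{The}

\section{Main results: exact concentration}

\subsection{Time spent outside a neighborhood of $m_n$}

\begin{The}\label{T1}
Assume \eqref{H}. There is $C=C(Q)$ such that, for all $n$, all $3\le r\le(\log n)^2$ and all $h\ge\log r$,
\[
Q\big[\E^\alpha[O_n(r)]>ne^{-h}\big]\le\frac{Ch}{\sqrt r}.
\]
\end{The}

\begin{Rem}
Taking $r=f$ and $h=\log f$ and using Markov's inequality gives Theorem \ref{old}, with a smaller exceptional set. If we allow an exceptional set as large as in Theorem \ref{old}, the fraction of time spent outside the same neighborhood is smaller than every power of $1/\log n$.
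\end{Rem}

The next theorem shows that the order $h/\sqrt r$ cannot be improved. Let $G,G^-,G^+$ be independent standard Gaussian variables.

\begin{The}\label{T2}
Assume \eqref{H}. The following limits hold in law under $\p$.

(i) If $r_n\to\infty$ and $r_n=o((\log n)^2)$, then
\[
\frac1{\sigma\sqrt{r_n}}\log\frac n{O_n(r_n)}\longrightarrow\min(|G^-|,|G^+|).
\]

(ii) If $\delta_n\to0$ and $\log(1/\delta_n)=o(\log n)$, then $\sigma^2Y_n(\delta_n)/(\log\delta_n)^2\to2/G^2$.
\end{The}

\subsection{Almost sure concentration}

Here $(a_n)$ is any positive nondecreasing sequence, and i.o.\ stands for infinitely often.

\begin{The}\label{T3}
Assume \eqref{H} and \eqref{Hp}. Then $\p[Y_n>a_n(\log n)^2\text{ i.o.}]$ is $0$ or $1$ according as
\[
\sum_n\frac{\sqrt{a_n}}{n\log n}\exp\Big(-\frac{\pi^2\sigma^2}2a_n\Big)
\]
converges or diverges.
\end{The}

\begin{The}\label{T4}
Assume \eqref{H} and \eqref{Hp}. Let $\delta_n=n^{-\kappa_n}$, where $\kappa_n\in(0,1]$ is nonincreasing for large $n$, and suppose that $\limsup\delta_n<1/2$. Then $\p[Y_n(\delta_n)>a_n(\log n)^2\text{ i.o.}]$ is $0$ or $1$ according as
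\[
\sum_n\frac{1+\kappa_na_n}{n\log n}\exp\Big(-\frac{\pi^2\sigma^2}4a_n\Big)
\]
converges or diverges.
\end{The}

Theorem \ref{T4} covers every fixed $\delta<1/2$. It also covers $\delta_n=(\log_2n\log_jn)^{-\rho}$, as in Theorem \ref{old}, and $\delta_n=1/n$, for which the interval must contain the whole range of the walk. For proportions below one half we prove only the following bound, which is enough to locate the transition.

\begin{Pro}\label{P5}
Assume \eqref{H} and \eqref{Hp}. If $\delta>1/2$, then $Y_n(\delta)=o((\log n)^2)$ almost surely.
\end{Pro}

\subsection{Consequence: laws of the iterated logarithm}

Taking for $a_n$ a multiple of $\log_3n$ gives the following.

\begin{Cor}
Assume \eqref{H} and \eqref{Hp}. Almost surely,
\[
\limsup_{n\to\infty}\frac{Y_n(\delta)}{(\log n)^2\log_3n}=
\begin{cases}4/(\pi^2\sigma^2)&\text{if }0<\delta<1/2,\\ 2/(\pi^2\sigma^2)&\text{if }\delta=1/2,\\ 0&\text{if }1/2<\delta<1.\end{cases}
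\]
\end{Cor}

The first constant is half of the constant $8/(\pi^2\sigma^2)$ found for $X_n$ in \cite{HS}. As in \cite{HS,CV}, it comes from long slopes of the potential that contain no high barrier.

Here is the idea behind Theorem \ref{T3}. After the walk has moved down such a slope to a deeper valley, there is a moment when it has spent exactly half of its time on each side of the middle of the slope. Slide a window, half as long as the slope, from left to right. Its mass stays at most $n/2$ if what enters on the right never exceeds what has left on the left. Local times are exponentials of barrier heights. So the barriers of the second half must never set a record against those of the first half. This has probability of order $a_n^{-1/2}$, and it turns the factor $a_n$ in the test for the range into $\sqrt{a_n}$.

\section{Proof of the main results}

\subsection{Good environments and exceptional environments}

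In the next two statements $t=\log n$, $m=m_n$, and $n$ is large.

\begin{Def}\label{good}
Let $40\log t\le\eta\le t/10$. The environment is \emph{$\eta$-good} if there are integers $M'<0<M$, with $I_n\subset[M',M]$ and $M-M'\le t^3$, such that:
\begin{itemize}
\item[(G1)] $S_m=\min_{[M',M]}S$ and $\min(S_{M'},S_M)\ge S_m+t+\eta$.
\item[(G2)] If $m>0$, then $S_{M'}\ge\max_{[0,m]}S+\eta$, and $S_y-S_x\le t-\eta$ for $M'\le x\le y\le m$. If $m<0$, the mirror image holds.
\item[(G3)] If $x\in[M',M]$ and $S_x<S_m+\eta/2$, then $x\in I_n$, and $S\le S_m+t-\eta/2$ between $x$ and $m$.
\end{itemize}
\end{Def}

With $\min\emptyset=\infty$, put
\[
J_r^\pm=\min\{S_x-S_m:\ x\in I_n,\ \pm(x-m)\ge r\},\qquad Z_s=\sum_{x\in I_n}e^{-s(S_x-S_m)}.
\]

\begin{Pro}\label{env}
Assume \eqref{H}.

(i) The environment is $\eta$-good with probability at least $1-C\eta/t$.

(ii) For each $s>0$, $\E_Q[Z_s]$ is bounded in $n$. For $h\ge1$ and $1\le r\le t^2$, $Q[J^\pm_r\le h]\le Ch/\sqrt r$.

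(iii) If $r_\pm\to\infty$ and $r_\pm=o(t^2)$, then the two variables $J^\pm_{r_\pm}/(\sigma\sqrt{r_\pm})$ converge jointly in law to $|G^\pm|$.
\end{Pro}

The almost sure results are governed by rare events for a standard two-sided Brownian motion $W$, with law $P$. Let $d$ be large, and put
\[
\lambda=\pi^2/8,\qquad\gamma=d^{-3},\qquad D_B(x)=\max_{[x,B]}W-W(x)\quad(x\le B).
\]

\begin{Def}
A pair $A\le0\le B$ is \emph{admissible} if $D_B<1$ on $[A,B]$ and
\[
\min\Big(W(A),\max_{[0,B]}W\Big)\ge\max_{[A,B]}W-\gamma.
\]
Let $\mathcal U(d)$ be the event that some admissible pair satisfies $B-A\ge2d$ and
\begin{equation}\label{dom}
D_B(y)\le\max_{[A,y-d]}D_B+\gamma\qquad\text{for all }y\in[B-d,B].
\end{equation}
Let $\mathcal U(d,\kappa)$ be the event that $D_B(x)\ge1-\kappa$ for some admissible pair and some $x\in[A,B-d]$.
\end{Def}

\begin{Def}
Fix a constant $C_0\ge1$. A triple $0<v\le v'\le B$ is a \emph{passage of length $\ell$} if $\ell\le v'$, $B\le\ell+C_0$ and, with $H=\max_{[0,B]}W$,
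\begin{gather}
W(-1)\ge H+1,\qquad W\ge H-1\text{ on }[-1,0],\qquad W\le-1\text{ on }[v,B],\label{pa1}\\
D_B\le1\text{ on }[0,v'],\qquad\max_{[0,B]}D_B\ge2.\label{pa2}
\end{gather}
Let $\mathcal V(d)$ be the event that some passage $(v,v+d,B)$ of length $2d$ satisfies
\begin{equation}\label{v1}
D_B(y)+\gamma\le\max_{[0,y-d]}D_v\qquad\text{for all }y\in[v,v+d].
\end{equation}
Let $\mathcal V(d,\kappa)$ be the event that some passage $(v,v,B)$ of length $d$ satisfies
\begin{equation}\label{v2}
\min\Big(1-\kappa,\max_{[v-d,v]}D_B\Big)+\gamma\le\max_{[0,v-d]}D_v.
\end{equation}
\end{Def}

\begin{Pro}\label{rare}
For a suitable $C_0$ and all large $d$,
\begin{align}
P[\mathcal U(d)]&\le Cd^{-1/2}e^{-2\lambda d},&P[\mathcal U(d,\kappa)]&\le C\kappa e^{-\lambda d}&&(\kappa\ge1/d),\label{up}\\
P[\mathcal V(d)]&\ge cd^{-1/2}e^{-2\lambda d},&P[\mathcal V(d,\kappa)]&\ge c(\kappa+1/d)e^{-\lambda d}&&(0\le\kappa\le1).\label{low}
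\end{align}
\end{Pro}

Propositions \ref{env} and \ref{rare} are proved in Section 5.

\subsection{The walk in a fixed environment}

Let $T_x=\inf\{k\ge0:X_k=x\}$ and $\nu(x)=e^{-S_{x-1}}+e^{-S_x}$. For $x\le y$ let $\Res(x,y)=\Res(y,x)=\sum_{x\le z<y}e^{S_z}$. The classical ruin formula for the walk started at $x\in[A,B]$ is
\begin{equation}\label{ruin}
\p^\alpha_x[T_B<T_A]=\Res(A,x)/\Res(A,B).
\end{equation}
So an excursion from $x$ reaches $y$ with probability $1/(\nu(x)\Res(x,y))$. Starting from $x\in(A,B)$, the number of visits to $x$ before $T_A\wedge T_B$ is geometric on $\{1,2,\dots\}$, with mean
\begin{equation}\label{green}
\nu(x)\big/\big(\Res(A,x)^{-1}+\Res(x,B)^{-1}\big).
\end{equation}
In the same way, the number $\mathcal N$ of visits to $x\ne m$ during an excursion from $m$ satisfies
\begin{equation}\label{exc}
\E^\alpha[\mathcal N]=\nu(x)/\nu(m),\qquad\E^\alpha[\mathcal N^2]\le2\nu(m)\Res(m,x)\,\E^\alpha[\mathcal N]^2.
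\end{equation}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Fix an $\eta$-good environment and let $U=(M',M]$. By (G1), $e^{-S_m}\le\nu(m)\le2e^{-S_m}$. By (G2), \eqref{ruin} and \eqref{green}, the walk leaves $U$ before $T_m$ with probability at most $t^3e^{-\eta}$, and the mean time needed to reach $m$ or leave $U$ is at most $2t^6ne^{-\eta}$. By (G1), one of the first $n$ excursions from $m$ leaves $U$ with probability at most $2e^{-\eta}$.

These $n$ excursions cover the time interval $[T_m,n]$. Use the mean in \eqref{exc}, and (G3) for the points outside $I_n$. For $0<s<1$ and large $n$ we get
\begin{equation}\label{mean}
\E^\alpha[O_n^\pm(r)]\le n\big(e^{-\eta/3}+2Z_se^{-(1-s)J_r^\pm}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $n$ is large and $h\le\sqrt r/60$. Take $\eta=\max(40\log t,6h)$, so that $\eta/t\le Ch/\sqrt r$. By Proposition \ref{env}, outside an event of probability $Ch/\sqrt r$, the environment is $\eta$-good, $Z_{1/2}\le\sqrt r\le e^{h/2}$, and $J_r^\pm\ge10h$. Then \eqref{mean} gives $\E^\alpha[O_n(r)]\le n(2e^{-2h}+4e^{-9h/2})\le ne^{-h}$.
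\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r\to\infty$ with $r=o(t^2)$, and choose $\eta$ with $\sqrt r+\log t\ll\eta\ll t$. By Proposition \ref{env}, with probability tending to one the environment is $\eta$-good and $J^\pm_{r+1}<\eta/3$. Let $k=\lfloor n/r\rfloor$. The first $k$ excursions from $m$ spend a mean time at most $2k(Z_1+1)$ in $U$. Hence, with probability tending to one, they are completed before time $n$.

Let $x$ realize the minimum $J_{r+1}^\pm$. By \eqref{exc} and (G3), the number of visits to $x$ during these excursions has mean at least $\frac k2e^{-J^\pm_{r+1}}$. Its variance divided by its squared mean is at most $4t^3ne^{-\eta/2}/k$, which tends to $0$. Apply Chebyshev's inequality here, and Markov's inequality in \eqref{mean}. For each $s\in(0,1)$, with probability tending to one,
\[
(1-s)J_r^\pm-\log r\le\log\frac n{O_n^\pm(r)}\le J^\pm_{r+1}+\log(8r).
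\]
So Proposition \ref{env}(iii) remains true with $\log(n/O_n^\pm(r_\pm))$ in place of $J^\pm_{r_\pm}$. This proves (i).

For (ii), let $\rho^\pm(\delta)=\min\{r\ge0:O_n^\pm(r)<\delta n\}$. Inverting the limit just obtained shows that the variables $\sigma^2\rho^\pm(\delta_n)/(\log\delta_n)^2$ converge jointly to $(G^\pm)^{-2}$. The same holds with $\delta_n/2$ in place of $\delta_n$. When both $\rho^\pm(\delta_n)$ are positive,
\[
\rho^-(\delta_n)+\rho^+(\delta_n)\le2Y_n(\delta_n)\le\rho^-(\delta_n/2)+\rho^+(\delta_n/2)+1.
\]
Finally, $G^{-2}$ is stable of index $1/2$, so $(G^-)^{-2}+(G^+)^{-2}$ has the law of $4/G^2$.
\end{proof}

\subsection{The local time at all sites and all times}

In the rest of Section 4 we assume \eqref{Hp}. By Major's strong approximation \cite{Ma}, we may suppose that there is a two-sided Brownian motion $V$ of variance $\sigma^2$ such that $S_x-V(x)=o(|x|^{1/p})$ almost surely. On $[-w,w]$, the oscillation of $V$ over unit intervals is $O(\log w)$. We include it in the error terms when passing between integer and real points.

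Let $[A_n,B_n]$ be the range of $X_0,\dots,X_n$, and let $w_n=B_n-A_n$. Call $n$ a \emph{right time} if $T_{A_n}<T_{B_n}$, and a \emph{left time} otherwise. It is known that the logarithm of the local time follows the potential in probability \cite{A3}. We need a version that holds at all times, including those at which the walk changes valley.

\begin{Pro}\label{prof}
Almost surely, for all large right times $n$,
\begin{gather}
\log\lo(x,n)=\max_{[x,B_n]}V-V(x)+O(w_n^{1/p})\quad\text{uniformly in }x\in[A_n,B_n]\cap\Z,\label{p1}\\
\min\Big(V(A_n),\max_{[0,B_n]}V\Big)\ge\max_{[A_n,B_n]}V-O(w_n^{1/p}),\label{p2}\\
w_n\le(\log n)^2(\log_2n)^3.\label{p3}
\end{gather}
The mirror statements hold at large left times.
\end{Pro}

\begin{proof}
Fix the environment. For integers $A\le0\le B$ and $x\in[A,B]$, let $\mathcal N(x;A,B)$ count the visits to $x$ from time $T_x$ until the next visit to $\{A-1,B+1\}$. Let $g(x;A,B)$ be its mean, given by \eqref{green}. With $w=B-A\ge2$, each of the following events has probability at most $2w^{-4}$:
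\begin{itemize}
\item[(a)] after $T_A$ the walk hits $B$ before $A-1$, although $S_{A-1}<\max_{[A-1,B-1]}S-4\log w$;
\item[(b)] $T_A<T_{B+1}$, although $\max_{[0,B]}S<\max_{[A,B]}S-5\log w$;
\item[(c)] $\mathcal N(x;A,B)/g(x;A,B)\notin[w^{-4},w^4]$.
\end{itemize}
For (a) and (b) this follows from \eqref{ruin}. For (c) it holds for every geometric variable. There are $(w+1)^2$ triples $(x,A,B)$ for each $w$, so almost surely only finitely many of these events occur.

Let $n$ be a large right time and $(A,B)=(A_n,B_n)$. Then $T_A<T_B\le n<T_{A-1}\wedge T_{B+1}$. The failure of (a) and (b) gives \eqref{p2}. The number of visits to $x$ up to time $n$ is at least $1$ and at most $\mathcal N(x;A,B)$. If $x<B$, it is also at least $\mathcal N(x;A,B-1)$. By \eqref{green}, the logarithms of the two corresponding means are
\[
\min\Big(\max_{[A,x]}V,\max_{[x,B]}V\Big)-V(x)+O(w^{1/p}).
\]
By \eqref{p2}, the minimum equals $\max_{[x,B]}V+O(w^{1/p})$. So the failure of (c) gives \eqref{p1}.

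The probability that $V$ has no rise of height $\sqrt w/\log w$ within $[0,w/2]$ is at most $Ce^{-c(\log w)^2}$, and likewise within $[-w/2,0]$. This is summable. Hence \eqref{p1} yields $\sqrt{w_n}/\log w_n\le2\log n$ for large $n$, and \eqref{p3} follows. For left times, apply the same argument to $-X$, whose potential is $S_{-x-1}-S_{-1}$.
\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T4}: convergent series}

Write the general term of either series as $\psi_n/(n\log n)$, and let $n_k=\lceil\exp(e^k)\rceil$. If $a_n\to\infty$, then $\psi_n$ is eventually nonincreasing, so the series converges if and only if $\sum_k\psi_{n_k}$ does. If $d=2\sigma^2a_n+O(1)$, then
\begin{equation}\label{psi}
\psi_n\asymp\sqrt d\,e^{-2\lambda d}\ \text{ in Theorem \ref{T3}},\qquad\psi_n\asymp(1+\kappa_nd)e^{-\lambda d}\ \text{ in Theorem \ref{T4}}.
\end{equation}
From now on in this section, $t$ is a free scale. Put $\Lambda=t^2/\sigma^2$ and $W_t(u)=V(\Lambda u)/t$. This is a standard Brownian motion.

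Suppose that the series converges. Then $a_n\to\infty$. Replacing $a_n$ by $\min(a_n,C\log_3n)$ with $C$ large preserves convergence, so we assume $a_n\le C\log_3n$. For each $k$ put $d=2\sigma^2a_{n_k}-6$ and $\kappa=\kappa_{n_k}+3/d$, and consider the scales
\[
t=e^k(1+1/d)^j,\qquad0\le j\le2d.
\]
By \eqref{up}, \eqref{psi} and the Borel--Cantelli lemma, almost surely for large $k$, none of the processes $W_t(\pm\,\cdot)$ belongs to $\mathcal U(d)$ in Theorem \ref{T3}, or to $\mathcal U(d,\kappa)$ in Theorem \ref{T4}.

Let $n_k\le n<n_{k+1}$. By symmetry assume that $n$ is a right time. Choose the scale with $(1+1/d)\log n\le t<(1+1/d)^2\log n$. Since $d=O(\log k)$, \eqref{p3} shows that all the errors in Proposition \ref{prof} are $o(\gamma t)$. As $\lo(x,n)\le n$, the pair $(A,B)=(A_n/\Lambda,B_n/\Lambda)$ is admissible for $W_t$. Put $q=2\lfloor a_n(\log n)^2\rfloor+1$. For large $k$ we have $d\Lambda\le q-2$.

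\medskip\noindent\emph{Theorem \ref{T3}.} Suppose that $Y_n>a_n(\log n)^2$. Then any $q$ consecutive sites carry at most $n/2$. For each integer $y\in(B_n-q,B_n]$ it follows that
\[
\lo((y-q,y],n)\le n/2\le\lo([A_n,B_n-q],n).
\]
In particular $A_n\le B_n-q$. Subtracting the mass of $(y-q,B_n-q]$ from both ends gives
\[
1\le\lo(y,n)\le\lo([A_n,y-q],n).
\]
Taking $y=B_n-q+1$ shows that $B-A\ge2d$, and \eqref{p1} turns the last inequality into \eqref{dom}. Thus $W_t\in\mathcal U(d)$, a contradiction.

\medskip\noindent\emph{Theorem \ref{T4}.} Suppose that $Y_n(\delta_n)>a_n(\log n)^2$. The sites with $\lo(x,n)\ge\delta_nn/(2w_n+2)$ together carry more than $(1-\delta_n)n$. So the leftmost of them satisfies $x\le B_n-q$. By \eqref{p1},
\[
D_B(x/\Lambda)\ge(1-\kappa_n)(1-2/d)-o(\gamma)\ge1-\kappa.
\]
Thus $W_t\in\mathcal U(d,\kappa)$, a contradiction.\qed

\subsection{Proof of Theorems \ref{T3} and \ref{T4}: divergent series}

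Replace $a_n$ by $\max(a_n,c\log_3n)$ with $c$ small. The series still diverges. Indeed, either the sequence $(a_{n_k})$ is eventually unchanged, or the new terms satisfy $\psi_{n_k}\ge k^{-1/2}$ infinitely often, and they are eventually nonincreasing. Put
\[
d=d_k=2\sigma^2a_{n_{k+1}}+2,\qquad\kappa=\kappa_{n_{k+1}}.
\]
We keep only the large $k$ with $d_k\le C\log k$. For $C$ large the other indices contribute a finite sum. Let $(\mathcal V,\ell_k)=(\mathcal V(d),2d)$ in Theorem \ref{T3}, and $(\mathcal V,\ell_k)=(\mathcal V(d,\kappa),d)$ in Theorem \ref{T4}.

\medskip\noindent\emph{Step 1: the environment event occurs infinitely often.} Obtain $V^{(k)}$ from $V$ by resampling its increments on $[-e^{2k}/k,e^{2k}/k]$, independently for each $k$. Almost surely for large $k$,
\begin{equation}\label{res}
\sup|V^{(k)}-V|\le e^kk^{-1/2}\log k=o(\gamma e^k).
\end{equation}
Let $W_t^{(k)}$ be the corresponding rescaled process. Let $E_k$ be the event that $W^{(k)}_t\in\mathcal V$ for one of the scales
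\[
t=e^k(1+C_0/d)^j\le\tfrac32e^k,\qquad j\ge0.
\]
The number of these scales is of order $d$.

Two scales $t<t'$ give disjoint events. By \eqref{pa2}, the first requires a rise of height $2t$ within $[0,(\ell_k+C_0)t^2/\sigma^2]$. The second forbids rises higher than $t'<2t$ within the larger interval $[0,\ell_kt'^2/\sigma^2]$. So \eqref{low} and \eqref{psi} give $\p[E_k]\ge c\psi_{n_{k+1}}$, and $\sum_k\p[E_k]=\infty$.

The event $E_k$ involves the increments of $V$ only on $e^{2k}/k\le|x|\le3\ell_ke^{2k}/\sigma^2$. Hence $E_k$ and $E_l$ are independent when $l\ge k+2\log k$. Suppose that $k+3\le l<k+2\log k$. Then $E_l$ requires, for one of $O(d_l)$ scales $t$, that $V$ has no rise higher than $t$ within $[\ell_lt^2/(2\sigma^2),\ell_lt^2/\sigma^2]$. Since $\ell_l\ge\ell_k$, this requirement is independent of $E_k$. By \eqref{tail} below, its probability is at most $Cd_le^{-\lambda d_l/2}\le k^{-c}$. Therefore
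\[
\operatorname{Var}\Big(\sum_{k\le K}\mathbf 1_{E_k}\Big)\le C\sum_{k\le K}\p[E_k].
\]
By Chebyshev's inequality, infinitely many $E_k$ occur almost surely.

\medskip\noindent\emph{Step 2: a time of exact balance.} Let $k$ be large and let $W=W^{(k)}_t\in\mathcal V$, with passage $(v,v',B)$. Put $\bar v=\lfloor v\Lambda\rfloor$ and $n^*=T_{\lfloor B\Lambda\rfloor}$. While the walk stays in $[-\Lambda,B\Lambda]$, Proposition \ref{prof} applies to $V^{(k)}$ with errors $o(\gamma t)$, by \eqref{res}.

At a left time, $V(B_n)$ is nearly the maximum of $V$ over the range. So the first condition in \eqref{pa1} prevents the walk from reaching $\lceil-\Lambda\rceil$ before $n^*$. The third condition then shows that every $n\in[T_{\bar v},n^*]$ is a right time. For these $n$, \eqref{p1} gives
\begin{align}
t^{-1}\log\lo(x,n)&\le D_B(x/\Lambda)+o(\gamma)&&(0\le x\le B\Lambda),\label{b1}\\
t^{-1}\log\lo(x,n)&\ge D_v(x/\Lambda)-o(\gamma)&&(0\le x\le\bar v).\label{b2}
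\end{align}
For $x<0$ we have $t^{-1}\log\lo(x,n)\le1+o(\gamma)$, by \eqref{p1}, \eqref{p2} and the second condition in \eqref{pa1}. With \eqref{pa2}, we obtain
\[
\log\lo((-\infty,\bar v],n^*)\le t(1+o(\gamma)),\qquad\log n^*\ge t(2-o(1)).
\]
The difference $\lo((\bar v,\infty),n)-\lo((-\infty,\bar v],n)$ moves by $\pm1$ at each step. It is negative at $T_{\bar v}$ and positive at $n^*$. Hence there is $n\in(T_{\bar v},n^*)$ with
\begin{equation}\label{bal}
\lo((-\infty,\bar v],n)=\lo((\bar v,\infty),n)=n/2,\qquad\log n\le t(1+o(\gamma)).
\end{equation}
In particular $\bar v\le n\le n_{k+1}$.

\medskip\noindent\emph{Step 3: no short interval suffices.} Let $q=\lfloor d\Lambda\rfloor$. In Theorem \ref{T3}, take an integer $y\in(\bar v,\bar v+q]$. Apply \eqref{v1}, \eqref{b1} and \eqref{b2} to each site of $(\bar v,y]$. This gives
\[
\lo((\bar v,y],n)\le qe^{-\gamma t/2}\lo((-\infty,y-q],n)\le\lo((-\infty,y-q],n).
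\]
By \eqref{bal}, $\lo((y-q,y],n)\le n/2$. Every other interval of $q$ sites lies in one of the two half-lines in \eqref{bal}. Hence $2Y_n\ge q$.

In Theorem \ref{T4}, put $\bar u=\lfloor(v-d)\Lambda\rfloor$. By \eqref{v2}, \eqref{b1} and \eqref{b2}, either $\lo((\bar u,\bar v],n)=o(n)$, or
\[
\log\lo((-\infty,\bar u],n)\ge t(1-\kappa+\gamma/2)\ge(1-\kappa_n)\log n.
\]
Since $\limsup\delta_n<1/2$, in both cases each of $(-\infty,\bar u]$ and $(\bar v,\infty)$ carries at least $\delta_nn$. An interval carrying more than $(1-\delta_n)n$ must meet both. Hence $2Y_n(\delta_n)\ge q$.

Finally, by \eqref{bal}, $q/2\ge(d-1)(\log n)^2/(2\sigma^2)>a_n(\log n)^2$. This completes the proof of both theorems.\qed

\subsection{Proof of Proposition \ref{P5}}

Let $t=e^k$ and $W=W_t$. Divide $[-k^4,k^4]$ into cells of length $k^{-2}$. Fix a small $c>0$, and put $\beta=e^{-ck}$. Almost surely for large $k$, two properties hold.

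First, $W$ oscillates by at most $1/4$ over each subinterval of length $3k^{-2}$. Second, choose two or four cells such that the rightmost is separated from the others by a full cell. Choose the minimum or the maximum of $W$ on each, and add these values with signs $\pm1$ that sum to zero. Then the result exceeds $3\beta$ in absolute value. Indeed, each of these $O(k^{24})$ sums contains an independent Gaussian term of variance $k^{-2}$, so the Borel--Cantelli lemma applies.

Suppose that $n\in[n_k,n_{k+1})$ is a right time and $Y_n(\delta)>(\log n)^2/k$. Let $(A,B)=(A_n/\Lambda,B_n/\Lambda)$. The sites with $\lo(x,n)\ge n/w_n^2$ carry $(1-o(1))n>2(1-\delta)n$. So two intervals of radius $\lfloor(\log n)^2/k\rfloor$ cannot cover them. After rescaling, Proposition \ref{prof} gives points $x_1<x_2<x_3$, with gaps at least $\sigma^2/k$, such that
\[
D_B(x_i)\ge\max_{[A,B]}D_B-\beta\ge3/4.
\]
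Let $z_i$ maximize $W$ on $[x_i,B]$. By \eqref{p2} and the first property, the cell of $x_i$ lies in $[A,z_i]$. So $W(x_i)$ is within $\beta$ of the minimum on its cell.

If $z_i\ge x_{i+1}$, then $W(z_i)=W(z_{i+1})$ and $|W(x_i)-W(x_{i+1})|\le\beta$, against the second property. Hence $x_1<z_1<x_2<z_2<x_3<z_3$. By the first property, $W(z_1)$ and $W(z_2)$ are then the maxima on their cells. But $|W(z_1)-W(x_1)-W(z_2)+W(x_2)|\le\beta$, again against the second property. Left times are symmetric. Thus $Y_n(\delta)\le(\log n)^2/k$ for all large $n$.\qed

\section{Proof of the properties of the environment}

\subsection{Elementary results}

Let $u_1=\min\{x>0:S_x<0\}$. Let $\varphi_t(y)$ be the probability that $(y+S_x)_{x\ge0}$ enters $[t,\infty)$ before $(-\infty,0)$. The following classical facts also hold for $-S$.

\begin{Lem}\label{fl}
Assume \eqref{H}.

(i) For $y\ge0$ and $r\ge1$, $Q[\min_{[0,r]}S\ge-y]\le C(1+y)/\sqrt r$ and $Q[u_1>r]\asymp r^{-1/2}$. Given $u_1>r$, $S_r/(\sigma\sqrt r)$ converges in law to a variable $\varrho$ of density $xe^{-x^2/2}$ on $(0,\infty)$.

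(ii) The ladder heights have finite mean. The mean number of ladder points with value in a unit interval is bounded uniformly over the interval. So is the mean number of $x\in[0,u_1)$ with $S_x$ in a unit interval.

(iii) For $t\ge1$ and $0\le y\le t$, $\varphi_t(y)\asymp(1+y)/t$. Moreover $\varphi_t(y)\sim y/t$ as $y\to\infty$, uniformly in $t\ge y$.
\end{Lem}

\begin{proof}
See \cite[Section 5.1]{LL} for the bounds in (i) and (iii), and \cite{Bo} for the limit law. Part (ii) follows from duality and renewal theory \cite[Chapters XII and XVIII]{Fe}.

For the last assertion, apply optional stopping at the exit time $T$ of $[0,t)$. The mean undershoot below $0$ is $o(y)$, by renewal theory. Part (i) and the central limit theorem give $\E_Q[T]\le Cyt$. So for each $s>0$, the mean overshoot above $t$ is at most
\[
st\varphi_t(y)+\E_Q[T]\,\E_Q[\epsilon_0;\epsilon_0>st]\le Csy+o(y).\qedhere
\]
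\end{proof}

\subsection{Proof of Proposition \ref{env}}\label{s52}

Here $t=\log n$. As in \cite{Ke,A1}, cut $(S_x)_{x\ge0}$ at its strict descending ladder epochs into i.i.d.\ excursions. Call an excursion \emph{high} if it rises by at least $t$, which has probability $\varphi_t(0)\asymp1/t$. The first high excursion starts at $m^+$. It is independent of the preceding low excursions, whose number $N$ is geometric. Reversing the order of these $N$ excursions preserves their law. This device underlies Tanaka's construction \cite{Tan}. The same description holds on the negative half-line.

We first show that, for $y\in\mathbb R$ and $\eta\ge1$,
\begin{equation}\label{anti}
Q[y\le H^\pm\le y+\eta]\le C\eta/t.
\end{equation}
The event $S_{m^+}+t\in[y,y+\eta]$ has probability at most $C\eta\varphi_t(0)$, by Lemma \ref{fl}(ii). If it fails and $H^+\in[y,y+\eta]$, then after first entering $[y,\infty)$ the potential falls below $y-t$ before exceeding $y+\eta$. Lemma \ref{fl}(iii) now gives \eqref{anti}.

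\medskip\noindent\emph{Proof of (i).} On each half-line, read from $0$ outwards, consider the height of $S$ above its running minimum. By \eqref{anti}, Lemma \ref{fl}(iii) and the central limit theorem, the following hold outside an event of probability $C\eta/t$:
\begin{itemize}
\item $|H^+-H^-|>2\eta$;
\item on each side, once the height has reached $t-\eta$, it reaches $t+\eta$ before dropping below $t/2$;
\item on each side, the height reaches $t+\eta$ within $t^3/2$ steps.
\end{itemize}
Suppose that $H^+<H^-$; the other case is symmetric. Let $M$ be the first positive point with height at least $t+\eta$. Let $M'$ be the first negative point with $S_{M'}\ge H^++\eta$. Then $M'\ge\tau^-$.

For $x\in(M',0]$ we have $S_x>H^++2\eta-t\ge S_m+2\eta$. Otherwise, reading leftwards, $\tau^-$ would come no later than the first passage above $H^++2\eta$, and we would have $H^-\le H^++2\eta$. Also $S<H^++\eta$ on $(M',m]$, and all rises within $[0,m]$ are smaller than $t-\eta$. These facts give (G1) and (G2). For (G3), a point $x$ with $S_x<S_m+\eta/2$ must be positive and precede the first point of height at least $t-\eta$. This settles the case $x\ge m$, and (G2) settles the case $x<m$.

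\medskip\noindent\emph{Proof of (ii).} It suffices to treat the side $[0,\tau^+]$. Write $J_r^{\rm in}$ and $J_r^{\rm out}$ for the minima of $S-S_{m^+}$ on $[0,m^+-r]$ and on $[m^++r,\tau^+]$. By reversal and Lemma \ref{fl}, the mean contributions to $Z_s$ of the low excursions and of the high one are at most, respectively,
\[
\sum_{i\ge0}\E_Q[e^{sS_{u_1}}]^i\ \E_Q\Big[\sum_{x<u_1}e^{-sS_x}\Big]\qquad\text{and}\qquad C\,\E_Q\Big[\sum_{x<u_1}(1+S_x)e^{-sS_x}\Big].
\]
Both are finite.

After reversal, $J_r^{\rm in}$ is infinite if $m^+<r$. Otherwise it equals $-S_{u(r)}$, where $u(r)$ is the first ladder epoch that is at least $r$. Hence
\[
Q[J_r^{\rm in}\le h]\le Q\Big[\min_{[0,r]}S\ge-h\Big]\le Ch/\sqrt r.
\]
For $J^{\rm out}_r$ we may assume $h<t$. Stopping the high excursion at its first step $x\ge r$ of height at most $h$ gives
\[
Q[J_r^{\rm out}\le h]\le Q[u_1>r]\,\varphi_t(h)/\varphi_t(0)\le Ch/\sqrt r.
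\]

\medskip\noindent\emph{Proof of (iii).} Let $r\to\infty$ with $r=o(t^2)$. By optional stopping, the second moment of $S$ at any stopping time not exceeding $r\wedge u_1$ is at most $\sigma^2\E_Q[r\wedge u_1]\le C\sqrt r$. So $S$ reaches $t$ by time $r\wedge u_1$ with probability $O(\sqrt r/t^2)=o(1/t)$. Also $S_r/\sqrt r$ is bounded in $L^2$ given $u_1>r$. For $h=z\sigma\sqrt r$ with $z>0$, the Markov property and Lemma \ref{fl} give
\[
Q[J_r^{\rm out}\ge h]=\frac{\E_Q[\varphi_{t-h}(S_r-h);u_1>r]+o(1/t)}{\E_Q[\varphi_t(S_r);u_1>r]+o(1/t)}
\longrightarrow\frac{\E[(\varrho-z)^+]}{\E[\varrho]}=\p[|G|\ge z].
\]
The variable $J^{\rm out}_r$ is independent of the low excursions, and therefore of $(H^+,H^-)$.

For the inner side, choose integers $k$ with $\sqrt r\ll k\ll t$. Then $Q[N\ge k]\to1$. Given $N\ge k$, the last $k$ low excursions are independent of the earlier ones. They are within $o(1)$, in total variation, of $k$ unconditioned excursions. With probability tending to one they determine $J_r^{\rm in}$. So $J^{\rm in}_r/(\sigma\sqrt r)$ has the same limit as $-S_{u(r)}/(\sigma\sqrt r)$. This limit is $|G|$, by Donsker's theorem.

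Deleting these $k$ excursions changes $H^+$ by at most the sum of their ladder heights, which is $o(t)$ in probability. By \eqref{anti}, with probability tending to one this does not affect the choice of side. So the inner minimum, the outer minimum and the choice of side are asymptotically independent. The limit laws are the same on both sides, and (iii) follows.\qed

\subsection{Brownian motion without high barriers}

We turn to Proposition \ref{rare}. For $u\ge0$ let $R(u)=W(u)-\min_{[0,u]}W$. This is a reflected Brownian motion. Let $\tau=\inf\{u:R(u)=1\}$, and let $\mathcal F_u$ be generated by $W$ on $[0,u]$. The eigenfunction expansion gives
\begin{equation}\label{tail}
P[\tau>u]\le Ce^{-\lambda u}\ \ (u\in\mathbb R),\qquad P[\tau>u\mid R(0)=x]\le Ce^{-\lambda u}\cos\frac{\pi x}2\ \ (u\ge1,\ 0\le x\le1).
\end{equation}
Let $\Theta_i$ be the hitting time of $-i$ by $W$, and call $[\Theta_{i-1},\Theta_i]$ the $i$-th \emph{block}. Put
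\[
\theta_i=\Theta_i-\Theta_{i-1},\qquad\xi_i=\max_{[\Theta_{i-1},\Theta_i]}R,\qquad N(v)=\min\{i:\Theta_i\ge v\}.
\]
We have $W\ge-i$ on the $i$-th block and $W<-i$ on $[\Theta_{i+1},\tau)$. Consequently
\begin{equation}\label{block}
\begin{aligned}
&D_B(x)\le\max(\xi_i,\xi_{i+1})&&\text{if $x$ is in the $i$-th block and }x\le B<\tau,\\
&\textstyle\max_{[\Theta_{i-1},\Theta_i]}D_B\ge\xi_i&&\text{if }\Theta_i\le B.
\end{aligned}
\end{equation}

We use the following form of Taylor's formula \cite{Tay}:
\begin{equation}\label{taylor}
E\big[e^{\omega^2\theta_1/2};\xi_1<h\big]=\exp(-\omega\cot\omega h),\qquad\omega,h>0,\quad\omega h<\pi.
\end{equation}
To check it, note that $\exp(\omega^2u/2-\omega\cot(\omega h)\min_{[0,u]}W)\sin(\omega(h-R(u)))$ is a local martingale, by It\^o's formula. Stop it at the time $T$ when $W$ hits $-1$ or $R$ hits $h$. The same local martingale with a slightly larger $h$ shows that $E[e^{\omega^2T/2}]<\infty$, which justifies optional stopping.

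Let $\tP$ be the law whose density on $\mathcal F_u$ is the martingale $e^{\lambda u}\cos(\pi R(u)/2)\mathbf 1_{\{u<\tau\}}$. By \eqref{tail} and the Markov property,
\begin{equation}\label{tilt}
P[F,\ \tau>\ell]\le Ce^{-\lambda\ell}\,\tP[F]\qquad(F\in\mathcal F_u,\ \ell\ge u+1).
\end{equation}
Formula \eqref{taylor} gives $E[e^{\lambda\theta_1};\xi_1<1]=1$. So under $\tP$ the blocks are finite and i.i.d., each with density $e^{\lambda\theta_i}\mathbf 1_{\{\xi_i<1\}}$ with respect to its law under $P$.

Now take $\omega=\pi/2$ and $\omega=\pi/\sqrt2$ in \eqref{taylor}. Under $\tP$, the variable $\xi_1$ has a bounded density on $(0,1)$, and for $0<y\le1$,
\[
\tP[\xi_1\ge1-y]\asymp y,\qquad\tE[e^{\lambda\theta_1};\xi_1\ge1-y]\le Cy.
\]
In particular $\theta_1$ has an exponential moment, and
\begin{equation}\label{short}
\tP[\xi_1\ge1-y,\ \theta_1\le C]\ge cy.
\end{equation}
With $\mu=\tE[\theta_1]$, the standard moderate deviation and overshoot bounds give, uniformly in $v\ge0$,
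\begin{equation}\label{ren}
\tP\big[|\Theta_j-\mu j|>j^{2/3}\big]\le Ce^{-cj^{1/3}},\qquad\tP\big[\Theta_{N(v)+1}-v>z\big]\le Ce^{-cz}.
\end{equation}

\subsection{Two competing sequences of barriers}

Let $(\theta_i,\xi_i)_{i\ge1}$ and $(\theta_i',\xi_i')_{i\ge1}$ be independent sequences of blocks with law $\tP$, and put $\Theta'_k=\theta'_1+\dots+\theta'_k$. In this subsection, $\xi_0$ is an independent uniform variable on $[0,1]$. We use R\'enyi's theorem \cite{Re}: in an i.i.d.\ list with a continuous law, the events that the $i$-th term is a record are independent and have probabilities $1/i$.

\begin{Lem}\label{rec}
(i) For $s,K\ge1$,
\[
\tP\Big[\xi'_k\le\max_{0\le i\le N(s+\Theta'_k)+1}\xi_i\ \text{ for all }k\le K\Big]\le C\sqrt{s/K}.
\]

(ii) Let $c_1>0$ and $g(k)=\max(1,\lfloor k-k^{3/4}\rfloor)$. There are $s_0\ge2$ and $c>0$ such that, for large $K$, the following hold together with probability at least $c/\sqrt K$:
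\begin{gather*}
\xi_1\le1-1/s_0,\qquad\max_{1\le i\le g(K)}\xi_i\ge1-c_1/K,\\
\xi'_k<\max_{1\le i\le g(k)}\xi_i\quad\text{and}\quad\Theta_{g(k)}\le\Theta'_{(k-2)^+}+s_0\qquad\text{for all }k\le K.
\end{gather*}
\end{Lem}

\begin{proof}
Let $f(k)=k+\lceil C_1(s+k^{2/3})\rceil$, with $C_1$ a large constant. Let $\mathcal B$ be any event determined by $\xi_0$ and the first $j\ge0$ blocks of both sequences. We claim that
\begin{equation}\label{key}
\tP\Big[\mathcal B,\ \xi'_k\le\max_{0\le i\le f(k)}\xi_i\ \text{ for }j<k\le K\Big]\le C\,\tP[\mathcal B]^{1/3}\sqrt{(j+s)/K}.
\end{equation}
Condition on $\xi_0$ and on these blocks. Put $y=1-\max_{0\le i\le j}\xi_i$ and $L=\lceil1/y\rceil$. Start a list with $L$ new independent copies of $\xi_1$. Their maximum exceeds $1-y$ with probability at least $c$. Then, for $k=j+1,\dots,K$ in turn, append those of $\xi_{j+1},\dots,\xi_{f(k)}$ that are not yet listed, followed by $\xi'_k$.

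If the maximum of the first $L$ terms exceeds $1-y$ and the inequalities in \eqref{key} hold, then no $\xi'_k$ is a record. The position of $\xi'_k$ in the list is at most $L+k+f(k)$. So the conditional probability of these inequalities is at most
\[
C\exp\Big(-\sum_{k=j+1}^K\frac1{L+k+f(k)}\Big)\le C\sqrt{\frac{L+j+s}K}.
\]
Here we used $1/(L+k+f(k))\ge1/(2k+L+C_1s+1)-C_1k^{-4/3}$. Since $\tP[y\le z]\le C(j+1)z$, the $L^{3/2}$ norm of $\sqrt L$ is at most $C\sqrt{j+1}$. H\"older's inequality gives \eqref{key}.

For $j\ge1$ and $z\ge0$, let $\mathcal B_j^z=\{\max(|\Theta_j-\mu j|,|\Theta'_j-\mu j|)>z+j^{2/3}\}$.

(i) Let $j$ be the last index for which $\mathcal B^0_j$ occurs, or $0$ if there is none. For $k>j$ and $C_1$ large we have $\Theta_{f(k)-1}\ge s+\Theta'_k$, that is, $N(s+\Theta_k')+1\le f(k)$. Apply \eqref{key} with $\mathcal B=\mathcal B_j^0$, or with the whole space if $j=0$. Then sum over $j$ using \eqref{ren}.

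(ii) Form the list as above, with $g$ in place of $f$ and with $j=L=0$. The probability that no $\xi'_k$ is a record is
\[
\prod_{k=1}^K\Big(1-\frac1{k+g(k)}\Big)\ge\frac c{\sqrt K}.
\]
The maximum of the list is independent of the ranks, and it exceeds $1-c_1/K$ with probability at least $c$. From the intersection of these two events, remove $\{\xi_1>1-1/z\}$ and all the $\mathcal B_j^z$. By \eqref{key} with $s=1$, the probability removed is at most
\[
\frac C{\sqrt K}\Big(z^{-1/3}+\sum_{j\ge1}\sqrt j\,\tP[\mathcal B_j^z]^{1/3}\Big).
\]
The bracket tends to $0$ as $z\to\infty$, by \eqref{ren} and dominated convergence. So for a large fixed $z$, a probability at least $c/\sqrt K$ remains. On the remaining event,
\[
\Theta_{g(k)}-\Theta'_{(k-2)^+}\le2z+2k^{2/3}+\mu(3-k^{3/4}),
\]
which is bounded above in $k$. Choose $s_0\ge z$ larger than this bound.
\end{proof}

\subsection{Proof of the upper bounds in Proposition \ref{rare}}

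\emph{The negative half-line.} Let $\zeta$ be the first $u$ at which the oscillation of $W$ on $[-u,0]$ equals $1+\gamma$, and let $\chi=\min_{[-\zeta,0]}W$. For every interval $I$,
\begin{equation}\label{left}
E[e^{2\lambda\zeta};\chi\in I]\le C|I|.
\end{equation}
It suffices to prove this for $I=[x,x+y]$ with $y,\gamma\le1/10$. If $\chi\in I$, then until time $\zeta$ the path $W(-\,\cdot)$ stays in the strip $[x,x+1+\gamma+y]$, and it comes within $y$ of both boundaries. Put $\omega=\pi/\sqrt2$, so that $\omega^2/2=2\lambda$. The strip has width at most $1.2<\pi/\omega$, so its exit time has a bounded exponential moment of order $2\lambda$. Apply the strong Markov property when the path first comes within $y$ of one boundary, and again when it comes within $y$ of the other. The crossing in between contributes at most $\sin(\omega y)/\sin(\omega(1+\gamma))\le Cy$. This proves \eqref{left}. In particular $E[e^{2\lambda\zeta}]\le C$.

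Let $(A,B)$ be admissible and let $H=\max_{[0,B]}W$. Then $B<\tau$. Also $H-1<W\le H+\gamma$ on $[A,0]$, so $A>-\zeta$. Define
\[
\xi_0=\max_{[0,\Theta_1]}W+\gamma-\chi\ge0.
\]
If $B\ge\Theta_1$, then $H=\max_{[0,\Theta_1]}W$. Since $\chi\ge W(A)-1-\gamma\ge H-1-2\gamma$, in this case
\begin{equation}\label{xi0}
\max_{[A,0]}D_B\le\xi_0\le1+3\gamma.
\end{equation}

The two half-lines are independent. So for $\ell\ge d$, \eqref{tail}, \eqref{tilt} and \eqref{left} give
\begin{equation}\label{neg}
P[\tau+\zeta>\ell]\le Ce^{-\lambda\ell},\qquad P\big[\tau+\zeta>\ell,\ \max(\zeta,\Theta_1)>\sqrt d\big]\le Ce^{-\lambda\ell-\lambda\sqrt d}.
\end{equation}
Let $\mathcal T_\ell=\{\tau+\zeta>\ell,\ \max(\zeta,\Theta_1)\le\sqrt d,\ \xi_0\le1+3\gamma\}$, and let $F(z)\in\mathcal F_{3\ell/4}$ be a measurable family of events. Condition on the negative half-line and apply \eqref{tilt}. Then integrate over $\chi$ using \eqref{left}. This gives
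\begin{equation}\label{master}
P[\mathcal T_\ell\cap F(\xi_0)]\le Ce^{-\lambda\ell}\Big(\gamma+\int_0^1\tP[F(z)]\,dz\Big).
\end{equation}

\medskip\noindent\emph{The event $\mathcal U(d,\kappa)$.} Suppose first that the point $x$ is negative. We have $\tau+\zeta>d$. Outside the second event in \eqref{neg}, $B\ge d-\sqrt d\ge\Theta_1$. So by \eqref{xi0}, $\mathcal T_d$ occurs and $\xi_0\ge1-\kappa$. By \eqref{master}, this case has probability at most $C\kappa e^{-\lambda d}$.

Suppose next that $x$ lies in the $i$-th block. The event $\Theta_{i-1}<\tau$ has probability $e^{-(i-1)}$, by \eqref{taylor} with $\omega\to0$. By \eqref{block}, the process restarted at $\Theta_{i-1}$ satisfies $\tau>d$ and belongs to
\[
\{\Theta_2>d/2\}\cup\{\Theta_2\le d/2,\ \max(\xi_1,\xi_2)\ge1-\kappa\}.
\]
This event is in $\mathcal F_{d/2}$ and has $\tP$-probability at most $C\kappa$. Apply \eqref{tilt} and sum over $i$.

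\medskip\noindent\emph{The event $\mathcal U(d)$.} Let $s\ge1$ be the integer with $2d+s-1<\tau+\zeta\le2d+s$. By \eqref{neg} and \eqref{xi0}, we may assume that $s\le\sqrt d$ and that $\mathcal T_{2d+s-1}$ occurs. Then $B-d\le d+s$ and $B\ge2d-\sqrt d$.

Fix $s$. Let $(\theta'_k,\xi'_k)$ be the blocks that follow $\Theta_{N(d+s)}$. Put $\Delta=\Theta_{N(d+s)}-d-s$ and $K=\lfloor d/(4\mu)\rfloor$. Let $\mathcal E$ be the event that
\[
d/2\le\Theta_{3K-1}\le\Theta_{3K}\le d,\qquad\Delta\le\sqrt d,\qquad\Theta'_K\le d/3,
\]
and that $|\xi'_k-\xi_i|>\gamma$ for all $k\le K$ and $0\le i\le3K$. For each fixed value of $\xi_0$, this event is in $\mathcal F_{3d/2}$, and
\[
\tP[\mathcal E^c]\le Ce^{-c\sqrt d}+Cd^2\gamma\le C/d.
\]
On $\mathcal E$, the first $K$ primed blocks lie in $[B-d,B]$. So \eqref{dom}, \eqref{block} and \eqref{xi0} imply
\begin{equation}\label{comp}
\xi'_k\le\max_{0\le i\le N(s+\Delta+\Theta'_k)+1}\xi_i\qquad\text{for all }k\le K,
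\end{equation}
and only indices $i\le3K$ occur here.

Under $\tP$, given the first $3K$ blocks with $\Theta_{3K}\le d$, the overshoot $\Delta$ has a uniform exponential tail by \eqref{ren}. The primed blocks are independent of these blocks and of $\Delta$. So when $\xi_0$ is an independent uniform variable, Lemma \ref{rec}(i) bounds the $\tP$-probability that $\mathcal E$ and \eqref{comp} both hold by
\[
\sum_{z\ge1}Ce^{-cz}\sqrt{(s+z)/K}\le C\sqrt{s/d}.
\]
Apply \eqref{master} to the union of this event and $\mathcal E^c$, and sum over $s$:
\[
P[\mathcal U(d)]\le Ce^{-2\lambda d}\Big(e^{-\lambda\sqrt d}+\sum_{s\ge1}e^{-\lambda s}\sqrt{s/d}\Big)\le Cd^{-1/2}e^{-2\lambda d}.
\]
This proves \eqref{up}.\qed

\subsection{Proof of the lower bounds in Proposition \ref{rare}}

We first construct the blocks under $\tP$, and then add the two ends of the passage.

\medskip\noindent\emph{Completing a sequence of blocks.} Suppose that the blocks have been revealed up to a stopping index $N_0$. Let $v'$ be determined by them, with $0<v'-\Theta_{N_0}\le d$, and put $N^*=N(v')+1$. There are constants $c_0,s_1>0$ such that, with conditional probability at least $1/2$,
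\begin{equation}\label{compl}
\xi_i\le1-2c_0/d\quad(N_0<i\le N^*),\qquad\Theta_{N^*}\le v'+s_1.
\end{equation}
Indeed, $N^*-N_0$ has mean at most $Cd$. By Wald's identity, the first condition fails with probability at most $Cc_0$, which is at most $1/4$ for small $c_0$. For the second, choose $s_1$ so that the overshoot bound in \eqref{ren} is at most $1/4$ at $z=s_1$.

\medskip\noindent\emph{Blocks for $\mathcal V(d)$.} Let $K=\lfloor d/(2\mu)\rfloor$, and choose a constant $c_1$ with $c_1/K\le c_0/d$. Take $s_0$ from Lemma \ref{rec}(ii). Put $v=\Theta_{N(d+s_0)}$ and $v'=v+d$, and let the primed blocks be those that follow $v$. We require:
\begin{itemize}
\item the event of Lemma \ref{rec}(ii);
\item $\Theta_K<d$, $\Theta'_K<d$, and $|\xi_i-\xi'_k|>\gamma$ for $1\le i,k\le K$;
\item $v\le d+s_0+s_1$;
\item \eqref{compl} after the $K$-th primed block.
\end{itemize}
For two independent sequences, the first two requirements hold with probability at least $cd^{-1/2}-C/d$. Given the first $K$ blocks with $\Theta_K<d$, the third holds with probability at least $1/2$, and the primed blocks are independent of everything before $v$. The total probability is therefore at least $cd^{-1/2}$.

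Let $y\in[v,v']$ lie in the $k$-th primed block. Then $y-d\ge\Theta'_{k-1}+s_0$. Our requirements provide an index $i$ with
\begin{equation}\label{win}
\Theta_i\le y-d\le v,\qquad\xi_i\ge\max(\xi'_k,\xi'_{k+1})+\gamma.
\end{equation}
Indeed, take the maximizer among $1\le i\le g(\min(k+1,K))$, and use \eqref{compl} for primed indices beyond $K$.

\medskip\noindent\emph{Blocks for $\mathcal V(d,\kappa)$.} Require $\xi_1\le1/2$, $\Theta_2\le C$ and $\xi_2\ge1-\max(\kappa/2,c_0/d)$. Put $v=v'=\Theta_2+d$, and require \eqref{compl} with $N_0=2$. By \eqref{short}, the probability is at least $c(\kappa+1/d)$. For large $d$ these requirements give
\begin{equation}\label{win2}
\xi_2\ge\min(1-\kappa,\,1-2c_0/d)+\gamma.
\end{equation}

\medskip\noindent\emph{The two ends.} Let $\ell=2d$ in the first construction and $\ell=d$ in the second. In each case we have built an event $F$, determined at time $\Theta_{N^*}$, on which $v'\ge\ell$, $v\ge\Theta_2$ and $\Theta_{N^*}\le\ell+C$. Therefore
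\[
P[F,\ \Theta_{N^*}<\tau]=\tE[e^{-\lambda\Theta_{N^*}};F]\ge ce^{-\lambda\ell}\,\tP[F].
\]
Put $B=\Theta_{N^*}+2$. Under $P$ we impose two more conditions, which are independent of the preceding ones and have fixed positive probability. First, $W(-1)\ge2$ and $W\ge-1/s_0$ on $[-1,0]$. Second, for $u\in[0,2]$, the path $W(\Theta_{N^*}+u)+N^*$ stays within $1/10$ of the broken line through $(0,0)$, $(1,-4)$ and $(2,-1)$.

This last piece contains a rise higher than $2$, and it lies below $\min_{[0,v']}W$. So it does not affect $D_B$ on $[0,v']$, and \eqref{block} remains valid there. Moreover $H\le\xi_1\le1-1/s_0$, and $W\le-1$ on $[\Theta_2,B]$. Thus $(v,v',B)$ is a passage of length $\ell$, for a suitable constant $C_0$. Finally, \eqref{block} turns \eqref{win} into \eqref{v1}, and it turns \eqref{compl} and \eqref{win2} into \eqref{v2}. This proves \eqref{low}.\qed

\begin{thebibliography}{99}\small
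\bibitem{A1} P. Andreoletti, On the concentration of Sinai's walk, \emph{Stochastic Process. Appl.} 116 (2006). arXiv:math/0501466.
\bibitem{A2} P. Andreoletti, Almost sure estimates for the concentration neighborhood of Sinai's walk, \emph{Stochastic Process. Appl.} 117 (2007). arXiv:math/0501439.
\bibitem{A3} P. Andreoletti, Sinai's walk: a statistical aspect. arXiv:math/0612209.
\bibitem{A4} P. Andreoletti, Constants of concentration for a simple recurrent random walk on random environment. arXiv:0803.2006.
\bibitem{Bo} E. Bolthausen, On a functional central limit theorem for random walks conditioned to stay positive, \emph{Ann. Probab.} 4 (1976).
\bibitem{CV} D. Cheliotis and B. Vir\'ag, Patterns in Sinai's walk, \emph{Ann. Probab.} 41 (2013). arXiv:1102.1716.
\bibitem{DGPS} A. Dembo, N. Gantert, Y. Peres and Z. Shi, Valleys and the maximum local time for random walk in random environment, \emph{Probab. Theory Related Fields} 137 (2007). arXiv:math/0508579.
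\bibitem{Di} R. Diel, Almost sure asymptotics for the local time of a diffusion in Brownian environment, \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{GPS} N. Gantert, Y. Peres and Z. Shi, The infinite valley for a recurrent random walk in random environment, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 525--536.
\bibitem{Go} A. O. Golosov, Localization of random walks in one-dimensional random environments, \emph{Comm. Math. Phys.} 92 (1984), 491--506.
\bibitem{HS} Y. Hu and Z. Shi, The limits of Sinai's simple random walk in random environment, \emph{Ann. Probab.} 26 (1998), 1477--1521.
\bibitem{Ke} H. Kesten, The limit distribution of Sinai's random walk in random environment, \emph{Physica A} 138 (1986).
\bibitem{LL} G. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
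\bibitem{Ma} P. Major, The approximation of partial sums of independent RV's, \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 213--220.
\bibitem{Re} A. R\'enyi, Th\'eorie des \'el\'ements saillants d'une suite d'observations, \emph{Ann. Fac. Sci. Univ. Clermont-Ferrand} 8 (1962).
\bibitem{SZ} Z. Shi and O. Zindy, A weakness in strong localization for Sinai's walk, \emph{Ann. Probab.} 35 (2007), 1118--1140.
\bibitem{Si} Ya. G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} 27 (1982).
\bibitem{So} F. Solomon, Random walks in a random environment, \emph{Ann. Probab.} 3 (1975).
\bibitem{Tan} H. Tanaka, Time reversal of random walks in one dimension, \emph{Tokyo J. Math.} 12 (1989).
\bibitem{Tay} H. M. Taylor, A stopped Brownian motion formula, \emph{Ann. Probab.} 3 (1975).
\end{thebibliography}

\end{document}
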